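\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EB}{E_{\boldsymbol{B},\boldsymbol{b}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\idx}{idx}
\begin{document}

\begin{center}
\textbf{\LARGE A formula for the rigidity index and\\[4pt] properties of $q$-middle convolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorems of Sakai and Yamaguchi that $q$-middle convolution preserves Fuchsian type, irreducibility and the rigidity index. An equation and all its $q$-middle convolutions come from a single block matrix. We express the rigidity index in terms of this matrix, by a formula in which neither the parameter of the convolution nor the rank of the equation appears. Only linear algebra is used.
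\end{abstract}

\section{Introduction}

This paper gives a short, self-contained proof of the three main theorems of Sakai and Yamaguchi \cite{SY} on $q$-middle convolution. We begin with the differential case, from which part of the method comes.

Katz \cite{K} introduced middle convolution in order to reduce irreducible rigid local systems to rank one, and Dettweiler and Reiter \cite{DR} wrote it as an operation on the residue matrices of a Fuchsian system. If the coefficient of the system is factored as $Q(x-S)^{-1}P$ with $S$ diagonal, this operation amounts to adding a scalar to $PQ$ and factoring again. This description rests on the duality of Harnad \cite{H}, and it is due to Boalch \cite{B} and Yamakawa \cite{Y}.

We now recall the $q$-analog defined in \cite{SY}. Let $0<|q|<1$, let $\V=\C^m$, and let $b_1,\dots,b_N$ be distinct nonzero complex numbers. A scalar also denotes the corresponding multiple of the identity. For $B_1,\dots,B_N,B_\infty\in\mathrm{M}_m(\C)$, consider
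\[
\EB:\quad Y(qx)=B(x)Y(x),\qquad B(x)=B_\infty+\sum_{i=1}^N\frac{B_i}{1-x/b_i}.
\]
The module $\V$ is \emph{irreducible} if these matrices have no common invariant subspace other than $0$ and $\V$. We put $b_0=0$ and $B_0=1-B_\infty-\sum_{i=1}^NB_i$.

\begin{defi}[$q$-convolution]
Let $e_0,\dots,e_N$ be the projections of $\V^{N+1}$ onto its summands, and let $\widehat F$ be the block matrix each of whose $N+1$ rows is $(B_0\ \cdots\ B_N)$. The $q$-convolution with parameter $\lambda\in\C$ is the equation with coefficient
\[
F(x)=F_\infty+\sum_{i=1}^N\frac{F_i}{1-x/b_i},\qquad F_\infty=1-\widehat F,\quad F_i=e_i(q^\lambda-F_\infty).
\]
\end{defi}

\begin{defi}[$q$-middle convolution]
Let $\K=\bigoplus_{i=0}^N\ker B_i$ and $\LL=\ker(q^\lambda-F_\infty)$. The $q$-middle convolution $mc_\lambda(\EB)$ is the equation induced by $F(x)$ on
\[
mc_\lambda(\V)=\V^{N+1}/(\K+\LL).
\]
\end{defi}

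The subspace $\K$ is invariant because $\widehat F\K=0$ and $e_i\K\subset\K$. The subspace $\LL$ is invariant because $F_i=0$ and $F_\infty=q^\lambda$ on it.

\begin{defi}[Fuchsian type]\label{def:fuchs}
Let $T(x)=\prod_{i=1}^N(1-x/b_i)$, and write
\[
A(x)=T(x)B(x)=A_0+A_1x+\dots+A_Nx^N,\qquad A_\infty=A_N.
\]
The equation $\EB$ is of Fuchsian type if $A_0$ and $A_\infty$ are invertible, that is, if $B(0)$ and $B_\infty$ are invertible.
\end{defi}

\begin{rem}
In \cite{SY} equations are considered up to a scalar rational factor, and the theorems are proved for a representative with $B(0)$ and $B_\infty$ invertible, as here. This normalization is needed. For instance, if $m=N=1$, $B_\infty=0$, $B_1=1/2$ and $q^\lambda\ne1$, then $\K=\LL=0$ and $F_\infty$ is a $2\times2$ matrix of rank one. Then no scalar multiple of $F(x)$ is of Fuchsian type.\ $\square$
\end{rem}

The rigidity index is an integer determined by the Jordan types of $A_0,A_\infty$ and by the elementary divisors of $A(x)$. The proof of its invariance in \cite[\S4.3]{SY} has several stages. The polynomial $T(x)F(x)$ is triangularized by explicit row and column operations, Jordan chains of companion matrices are computed, and eigenspaces are intersected with $\K$ and $\LL$ case by case. Irreducibility is deduced in \cite[\S4.2]{SY} from a composition law.

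Arai and Takemura \cite{AT} renormalized $mc_\lambda$ so that this law becomes additive, and Nobukawa \cite{N} constructed $mc_\lambda$ from systems of $q$-Okubo type. Adachi and Nobukawa \cite{AN} decomposed $mc_\lambda$ by a $q$-analog of Harnad duality, and derived preservation of irreducibility from the corresponding differential theorem. A geometric theory of rigidity of difference equations was developed by Rains \cite{Ra}. For the theorem on the index as stated in \cite{SY}, we know of no earlier proof other than the original one.

The paper is organized as follows. In Section 2, we obtain $\EB$ and all $mc_\lambda(\EB)$ from one matrix $M$. This construction, and its use for irreducibility, are adapted from \cite{Y} and are close to \cite{AN}. In Section 3, we write the definition of the index in terms of modules. In Section 4, we prove the three theorems below. Our contribution is Proposition \ref{formula}, which computes the index from $M$ and the $b_i$ alone. Its proof removes the first column of a Young diagram at each of the points $0,\infty,b_1,\dots,b_N$. It needs no matrix reduction, no Jordan chains and no division into cases according to the eigenvalues. The composition law is not used anywhere.

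The following are Theorems 1.8, 1.10 and 1.11 in the arXiv version of \cite{SY}.

\begin{theo}[Fuchsian type]\label{Fuchs}
For every $\lambda\in\C$, the operation $mc_\lambda$ sends equations of Fuchsian type to equations of Fuchsian type.
\end{theo}

\begin{defi}
Each of the following conditions is required for all $i\in\{0,\dots,N\}$ and all $\tau\in\C$:
\[
(\ast)\ \ \bigcap_{j\ne i}\ker B_j\cap\ker(B_i+\tau)=0,\qquad
(\ast\ast)\ \ \sum_{j\ne i}\im B_j+\im(B_i+\tau)=\V.
\]
\end{defi}

\begin{theo}[irreducibility]\label{irre}
Assume $(\ast),(\ast\ast)$, and let $\lambda\in\C$. Then $mc_\lambda(\V)$ is irreducible exactly when $\V$ is.
\end{theo}

\begin{theo}[rigidity index]\label{index}
Assume $(\ast),(\ast\ast)$, and let $\EB$ be of Fuchsian type. Then $\idx(mc_\lambda(\EB))=\idx(\EB)$ for every $\lambda\in\C$.
\end{theo}

\section{Matrix representation of $q$-middle convolution}

In this section, we place $\EB$ and $mc_\lambda(\EB)$ in one family of equations. Put
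\[
S=\sum_{i=0}^Nb_ie_i,\qquad D=1-x^{-1}S,\qquad\text{so that}\qquad D^{-1}=\sum_{i=0}^N\frac{x}{x-b_i}\,e_i.
\]
Since $(1-x/b_i)^{-1}=1-x/(x-b_i)$ for $i\ge1$, we have
\begin{equation}\label{BF}
B(x)=1-\sum_{i=0}^N\frac{x}{x-b_i}\,B_i,\qquad F(x)=q^\lambda-D^{-1}(q^\lambda-F_\infty).
\end{equation}
Let
\[
\W=\V^{N+1}/\K=\bigoplus_{i=0}^N\W_i,\qquad \W_i=\V/\ker B_i.
\]
We keep the letters $e_i,S,D$ for the operators induced on $\W$, and we denote by $M$ the operator induced on $\W$ by $F_\infty$.

\begin{defi}
For $t\in\C\setminus\{0\}$, let $\V_t=\W/\ker(t-M)$. Let $Q_t:\W\to\V_t$ be the projection, and let $P_t:\V_t\to\W$ be the injection such that
\[
P_tQ_t=t-M.
\]
We denote by $E_t$ the equation on $\V_t$ with coefficient
\[
R_t(x)=t-Q_tD^{-1}P_t=(t-Q_tP_t)+\sum_{i=1}^N\frac{Q_te_iP_t}{1-x/b_i}.
\]
\end{defi}

\begin{prop}\label{family}
Assume $(\ast),(\ast\ast)$.
\begin{itemize}
\item[\rm(i)] $\EB$ is isomorphic to $E_1$.
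\item[\rm(ii)] $mc_\lambda(\EB)$ is isomorphic to $E_t$ with $t=q^\lambda$.
\item[\rm(iii)] For all $t\neq 0$ and $0\le i\le N$, the map $Q_t$ is injective on $\W_i$, and $e_iP_t\V_t=\W_i$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Define $P:\V\to\W$ and $Q:\W\to\V$ by
\[
Pv=[v,\dots,v],\qquad Q[v_0,\dots,v_N]=\sum_{i=0}^NB_iv_i.
\]
Then $PQ=1-M$ and $Qe_iP=B_i$. The conditions with $\tau=0$ say that $P$ is injective and $Q$ is surjective. Hence $(\V,P,Q)$ is identified with $(\V_1,P_1,Q_1)$, and $B=R_1$ by \eqref{BF}.

(ii) Let $H=t-F_\infty$, so that $\LL=\ker H$. The kernel of $\V^{N+1}\to\W\to\V_t$ is the preimage $H^{-1}(\K)$. We check that it equals $\K+\LL$. On $\K$ we have $H=t-1$. If $t\ne1$, then $H\K=\K$, which gives the equality. If $t=1$, then every vector in the image of $H=\widehat F$ has the form $(v,\dots,v)$. So $\im H\cap\K=0$ by $(\ast)$, and $H^{-1}(\K)=\LL\supset\K$.

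Thus $mc_\lambda(\V)=\V_t$. By \eqref{BF}, $F(x)$ acts on $\W$ as $t-D^{-1}P_tQ_t$, and therefore on $\V_t$ as $t-Q_tD^{-1}P_t$.

(iii) For $P$ and $Q$, both statements hold by the definition of $\W_i$. Let $w\in\W_i$ and $Q_tw=0$. Then $PQw=(1-t)w$, so
\[
B_j(Qw)=Qe_jPQw=\delta_{ij}(1-t)\,Qw\qquad(0\le j\le N).
\]
By $(\ast)$ we get $Qw=0$, and hence $w=0$. Dually, let $f=fe_i$ be a linear form on $\W$ with $fP_t=0$. Then $fPQ=(1-t)f$, so $(fP)B_j=\delta_{ij}(1-t)fP$. By $(\ast\ast)$ we get $fP=0$, and hence $f=0$. This means that $e_iP_t\V_t=\W_i$.
\end{proof}

Since $P$ is injective, some $\W_i$ is nonzero. So (iii) also shows that $\V_t\ne0$.

\section{Rigidity index in terms of modules}

In this section, we recall the rigidity index and record the one property of Young diagrams that we need. For a $\C[x]$-module $\X$ of finite dimension over $\C$, put
\[
c_{a,j}(\X)=\dim\frac{(x-a)^{j-1}\X}{(x-a)^j\X},\qquad z(\X)=\sum_{a\in\C}\sum_{j\ge1}c_{a,j}(\X)^2.
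\]
Thus $(c_{a,j})_{j\ge1}$ is the partition conjugate to the sizes of the Jordan cells of $x$ with eigenvalue $a$. For an endomorphism $C$, we define $z(C)$ by letting $x$ act as $C$. Clearly $z(\alpha C+\beta)=z(C)$ for scalars $\alpha\ne0$ and $\beta$.

Let $\EB$ be of Fuchsian type. If $d_1,\dots,d_m$ are the entries of the Smith form of $A(x)$, then
\[
\coker A=\V[x]/A\V[x]\simeq\bigoplus_{k=1}^m\C[x]/(d_k).
\]
So the spectral types $S_0,S_\infty,S_{\mathrm{div}}$ of \cite[\S3]{SY} are the lists of the nonzero $c_{a,j}$ for $A_0$, $A_\infty$ and $\coker A$, and \cite[Definition 3.4]{SY} reads as follows.

\begin{defi}[rigidity index]\label{def:idx}
\quad$\idx(\EB)=z(A_0)+z(A_\infty)+z(\coker A)-Nm^2$.
\end{defi}

\begin{lem}\label{column}
{\rm(i)} If $p\in\C[x]$ is nonzero and has only simple roots, then
\[
z(\X)=z(p\X)+\sum_{p(a)=0}\bigl(\dim\X/(x-a)\X\bigr)^2.
\]
{\rm(ii)} Let $\U,\U'$ be finite-dimensional spaces. If $f:\U\to\U'$ is injective and $g:\U'\to\U$ is surjective, then
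\[
z(fg)=z(gf)+(\dim\U'-\dim\U)^2.
\]
\end{lem}

\begin{proof}
(i) On the generalized eigenspace for $a$, the operator $p$ is invertible if $p(a)\ne0$, and is $x-a$ times an invertible operator if $p(a)=0$. Hence $c_{a,j}(p\X)$ equals $c_{a,j}(\X)$ in the first case and $c_{a,j+1}(\X)$ in the second.

(ii) The map $f$ is an isomorphism of $\U$ onto $\im(fg)$ which carries $gf$ to the restriction of $fg$. Apply (i) to $fg$, with $p=x$.
\end{proof}

Part (ii) is a well-known case of the comparison of the Jordan forms of $fg$ and $gf$; see Flanders \cite{F}.

\begin{rem}
In \cite{SY} the index is computed from the canonical form, in which the common factors of the entries of $A(x)$ are removed. This gives the same number. Indeed, let $A=(x-a)A'$. Then $a\ne0$, and the constant and leading coefficients of $A'$ are nonzero multiples of $A_0$ and $A_\infty$. Moreover $(x-a)\coker A\simeq\coker A'$, so $z(\coker A)=z(\coker A')+m^2$ by Lemma \ref{column}(i). The term $m^2$ is compensated by the change from $N$ to $N-1$.\ $\square$
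\end{rem}

\section{Three properties of $q$-middle convolution}

Theorem \ref{Fuchs} is a computation of two determinants. For the other two theorems, we show that the irreducibility and the index of $E_t$ do not depend on $t$.

\subsection{Proof of Theorem \ref{Fuchs}.}

\noindent\textbf{Theorem \ref{Fuchs}} (Fuchsian type). \emph{For every $\lambda\in\C$, the operation $mc_\lambda$ sends equations of Fuchsian type to equations of Fuchsian type.}

\begin{proof}
The matrix $\widehat F$ is the product of a column of identity matrices and the row $(B_0\ \cdots\ B_N)$. The identity $\det(1-fg)=\det(1-gf)$ gives
\[
\det F_\infty=\det(1-B_0-\dots-B_N)=\det B_\infty\ne0.
\]
By \eqref{BF}, $F(0)=q^\lambda-e_0(q^\lambda-F_\infty)$. This matrix is block triangular, and its diagonal blocks are $1-B_0=B(0)$ and $N$ copies of $q^\lambda$. Hence $F_\infty$ and $F(0)$ are invertible, and so are the maps that they induce on $mc_\lambda(\V)$.
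\end{proof}

\subsection{Proof of Theorem \ref{irre}.}

We call $\W$ irreducible if no subspace other than $0$ and $\W$ is invariant under $M,e_0,\dots,e_N$.

\begin{prop}\label{irrW}
Assume $(\ast),(\ast\ast)$, and let $t\ne0$. Then $\V_t$ is irreducible if and only if $\W$ is.
\end{prop}

\begin{proof}
The submodules of $\V_t$ are the subspaces invariant under all $Q_te_iP_t$ $(0\le i\le N)$.

Suppose that $\W$ is irreducible, and let $\U\ne0$ be a submodule of $\V_t$. The space $\X=\bigoplus_ie_iP_t\U$ contains $P_t\U\ne0$ and satisfies $Q_t\X\subset\U$. So it is invariant under the $e_i$ and under $M=t-P_tQ_t$. Hence $\X=\W$, and $\U\supset Q_t\W=\V_t$.

Suppose that $\V_t$ is irreducible, and let $\X\ne0$ be an invariant subspace of $\W$. It contains a nonzero vector of some $\W_i$, so $\U=Q_t\X\ne0$ by Proposition \ref{family}(iii). Since $e_iP_t\U=e_i(t-M)\X\subset\X$, the space $\U$ is a submodule. Hence $\U=\V_t$, and $\X\supset e_iP_t\V_t=\W_i$ for every $i$.
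\end{proof}

\noindent\textbf{Theorem \ref{irre}} (irreducibility). \emph{Assume $(\ast),(\ast\ast)$, and let $\lambda\in\C$. Then $mc_\lambda(\V)$ is irreducible exactly when $\V$ is.}

\begin{proof}
By Proposition \ref{family}, these modules are $\V_{q^\lambda}$ and $\V_1$. Apply Proposition \ref{irrW} to both.
\end{proof}

\subsection{Proof of Theorem \ref{index}.}

In this subsection, $\EB$ is of Fuchsian type and satisfies $(\ast),(\ast\ast)$. Every $t\ne0$ has the form $q^\lambda$, so every $E_t$ is of Fuchsian type by Theorem \ref{Fuchs}. Put
\[
L_t=tD-P_tQ_t=M-tx^{-1}S,\qquad \mathcal{Z}_t=\W[x^{\pm1}]/L_t\W[x^{\pm1}].
\]
The next lemma compares $\mathcal{Z}_t$ with the cokernel of the polynomial matrix $TR_t$. It is a form of Rosenbrock's theorem \cite{Ro} on the zeros of a minimal realization; compare the zero module of Wyman and Sain \cite{WS}. We prove it directly.

\begin{lem}\label{zero}
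The $\C[x]$-modules $T\cdot\coker(TR_t)$ and $\mathcal{Z}_t$ are isomorphic.
\end{lem}

\begin{proof}
Since $TR_t$ is invertible at $x=0$, the operator $x$ is invertible on its cokernel. So this cokernel may be computed with Laurent polynomials. Write $\widetilde\V=\V_t[x^{\pm1}]$ and $\widetilde\W=\W[x^{\pm1}]$. The map
\[
\widetilde\V\to T\cdot\coker(TR_t),\qquad v\mapsto[Tv],
\]
is surjective, and its kernel is $\widetilde\V\cap R_t\widetilde\V$. It suffices to show that
\[
\pi:\widetilde\V\to\mathcal{Z}_t,\qquad v\mapsto[P_tv],
\]
is surjective and has the same kernel. By the definition of $D$, for $w\in\widetilde\W$ we have
\begin{equation}\label{imD}
w\in D\widetilde\W\quad\Longleftrightarrow\quad e_iw(b_i)=0\ \text{ for }1\le i\le N.
\end{equation}

Let $w\in\widetilde\W$. Since $e_iP_t\V_t=\W_i$, interpolation gives $v\in\widetilde\V$ with $e_iP_tv(b_i)=e_iw(b_i)$ for $1\le i\le N$. By \eqref{imD}, there is $w'\in\widetilde\W$ such that
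\[
w=P_tv+tDw'=P_t(v+Q_tw')+L_tw'.
\]
Thus $\pi$ is surjective.

Let $v\in\ker\pi$, say $P_tv=L_tw$ with $w\in\widetilde\W$. Then $u=t^{-1}(v+Q_tw)$ satisfies $P_tu=Dw$. Hence $R_tu=tu-Q_tw=v$, and $v\in R_t\widetilde\V$.

Conversely, let $v=R_tu$ with $u,v\in\widetilde\V$. For $1\le i\le N$, the residue of $R_tu$ at $b_i$ is $-b_iQ_te_iP_tu(b_i)$, and it vanishes. Since $Q_t$ is injective on $\W_i$, we get $e_iP_tu(b_i)=0$. By \eqref{imD}, $P_tu=Dw$ for some $w\in\widetilde\W$. Then $P_tv=P_t(tu-Q_tw)=L_tw$, and $v\in\ker\pi$.
\end{proof}

We can now compute the index. Let $r_i=\dim\W_i$ and $r=\sum_{i=0}^Nr_i$, and let $M_0=e_0M|_{\W_0}$ be the diagonal block of $M$ on $\W_0$.

\begin{prop}\label{formula}
For every $t\ne0$,
\begin{equation}\label{main}
\idx(E_t)=z(M)+z(M_0)+z(\mathcal{Z}_1)+\sum_{i=0}^Nr_i^2-r^2.
\end{equation}
\end{prop}

\begin{proof}
Let $n=\dim\V_t$, and in this proof let $A=TR_t$. We use Proposition \ref{family}(iii) throughout.

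The coefficient $A_\infty$ is a nonzero multiple of $t-Q_tP_t$. Lemma \ref{column}(ii), with $f=P_t$ and $g=Q_t$, for which $fg=t-M$, gives
\[
z(A_\infty)=z(M)-(r-n)^2.
\]
Next, $A_0=t-Q_te_0P_t$. Lemma \ref{column}(ii), with $f=Q_t|_{\W_0}$ and $g=e_0P_t$, for which $gf=t-M_0$, gives
\[
z(A_0)=z(M_0)+(n-r_0)^2.
\]
For $1\le i\le N$, the matrix $A(b_i)$ is a nonzero multiple of $Q_te_iP_t$, which has rank $r_i$. So the quotient of $\coker A$ by $(x-b_i)\coker A$ has dimension $n-r_i$. Lemma \ref{column}(i), with $p=T$, and Lemma \ref{zero} give
\[
z(\coker A)=z(\mathcal{Z}_t)+\sum_{i=1}^N(n-r_i)^2.
\]
Since $L_t(x)=L_1(x/t)$, the module $\mathcal{Z}_t$ is $\mathcal{Z}_1$ with the action of $x$ multiplied by $t$. Hence $z(\mathcal{Z}_t)=z(\mathcal{Z}_1)$. We add the three equalities and subtract $Nn^2$. The result is \eqref{main}, because
\[
\sum_{i=0}^N(n-r_i)^2-(r-n)^2-Nn^2=\sum_{i=0}^Nr_i^2-r^2.\qedhere
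\]
\end{proof}

\noindent\textbf{Theorem \ref{index}} (rigidity index). \emph{Assume $(\ast),(\ast\ast)$, and let $\EB$ be of Fuchsian type. Then $\idx(mc_\lambda(\EB))=\idx(\EB)$ for every $\lambda\in\C$.}

\begin{proof}
By Proposition \ref{family}, the two equations are $E_{q^\lambda}$ and $E_1$. The right-hand side of \eqref{main} does not depend on $t$.
\end{proof}

\begin{rem}
The same proof determines the spectral type of $E_t$. Regard the $c_{a,j}$ as the column lengths of a Young diagram placed at $a$, and let $n=\dim\V_t$.
\begin{itemize}
\item The diagrams of $R_t(\infty)$ are those of $M$, with the first column at $t$ removed.
\item The diagrams of $R_t(0)$ are those of $M_0$, with a first column of length $n-r_0$ added at $t$.
\item The diagrams of $\coker(TR_t)$ are those of $\mathcal{Z}_1$, moved from $a$ to $ta$, with a first column of length $n-r_i$ added at $b_i$ for $1\le i\le N$.
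\end{itemize}
For example, let $m=N=1$ and $B_0B_1\ne0$. Then $r_0=r_1=1$, $M$ is a nonscalar $2\times2$ matrix, and $\dim\mathcal{Z}_1=1$. Formula \eqref{main} gives $2+1+1+2-4=2$. For generic parameters, $E_t$ has the spectral type $(1,1;\,1,1;\,1,1)$ of Heine's equation.\ $\square$
\end{rem}

\begin{thebibliography}{99}

\bibitem{SY} H.~Sakai and M.~Yamaguchi, Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, \emph{Int. Math. Res. Not.} (2017), 1975--2013. Statement numbers refer to arXiv:1410.3674.

\bibitem{K} N.~M.~Katz, \emph{Rigid Local Systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

\bibitem{DR} M.~Dettweiler and S.~Reiter, An algorithm of Katz and its application to the inverse Galois problem, \emph{J. Symbolic Comput.} 30 (2000), 761--798.

\bibitem{H} J.~Harnad, Dual isomonodromic deformations and moment maps to loop algebras, \emph{Comm. Math. Phys.} 166 (1994), 337--365.

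\bibitem{B} P.~Boalch, Quivers and difference Painlev\'e equations, in \emph{Groups and Symmetries}, CRM Proc. Lecture Notes 47, Amer. Math. Soc., 2009, 25--51.

\bibitem{Y} D.~Yamakawa, Middle convolution and Harnad duality, \emph{Math. Ann.} 349 (2011), 215--262; arXiv:0911.3863.

\bibitem{AT} Y.~Arai and K.~Takemura, Reformulation of $q$-middle convolution and applications, \emph{SIGMA} 22 (2026), 040.

\bibitem{N} T.~Nobukawa, A $3\times3$ linear $q$-difference system with $E_8^{(1)}$-symmetry, arXiv:2601.06070.

\bibitem{AN} S.~Adachi and T.~Nobukawa, $q$-middle Laplace transform and its applications, arXiv:2610.29490.

\bibitem{Ra} E.~M.~Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.

\bibitem{F} H.~Flanders, Elementary divisors of $AB$ and $BA$, \emph{Proc. Amer. Math. Soc.} 2 (1951), 871--874.

\bibitem{Ro} H.~H.~Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, 1970.

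\bibitem{WS} B.~F.~Wyman and M.~K.~Sain, The zero module and essential inverse systems, \emph{IEEE Trans. Circuits and Systems} 28 (1981), 112--126.

\end{thebibliography}

\end{document}
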